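\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathfrak{f}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RU}{\mathrm{U}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Fourier-Jacobi multiplicities via Shintani descent]
{Fourier-Jacobi multiplicities of Deligne-Lusztig characters via Shintani descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Liu, Ma and Shi for the Fourier-Jacobi
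multiplicities of Deligne-Lusztig characters of finite symplectic, unitary and
general linear groups. For trivial characters of the tori, the multiplicity is a
trace on a one-dimensional Hecke module. The general case follows from this one
by the Deligne-Lusztig character formula. The proof uses neither the geometric
Weil representation nor Green polynomials, and it contains no estimates.
\end{abstract}

\maketitle

\section{Introduction}

The branching problems of Gan, Gross and Prasad \cite{GGP1} make sense over a
finite field, where a first task is to solve them for Deligne-Lusztig characters.
Reeder \cite{R} did this in the Bessel case for special orthogonal groups. The
Fourier-Jacobi case is the multiplicity formula of Liu, Ma and Shi
\cite[Theorem 4.3]{LMS}. The purpose of this paper is to give a simpler proof of
that formula, for all three families of groups, all tori and characters, and all
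odd $q$. The applications in \cite{LMS}, including the one to depth zero local
descent, use only the statement of the formula, and we do not revisit them.

\subsection{Overview of earlier work}
The proof in \cite{LMS} extends Reeder's asymptotic method. The field
$\mathbb F_q$ is replaced by $\mathbb F_{q^\nu}$, with $\nu$ in a suitable
arithmetic progression. The multiplicity is shown to be a quotient of exponential
sums in $\nu$. This step needs the polynomial behaviour of Green functions and the
sheaf of Gurevich and Hadani \cite{GH} that geometrizes the Weil representation.
The torus is then stratified, and the contribution of each stratum and each
unipotent class is estimated using the degrees and leading terms of Green
polynomials. This gives the limit as $\nu\to\infty$, and integrality identifies the
limit with the value at $\nu=1$. Variants of the method are applied to other
models in \cite{Le, SW}. Another route to Fourier-Jacobi multiplicities, taken in
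\cite{W}, passes through the theta correspondence.

\subsection{The multiplicity formula}\label{ss-main}
Let $\Ff=\mathbb F_q$ with $q$ odd, and let $\Ff_d\subset\bar\Ff$ be its extension
of degree $d$. Let $V$ be a symplectic space of dimension $2n$ over $\bar\Ff$, with
an $\Ff$-structure given by a Frobenius map $F$. We take $G$ to be either $\Sp(V)$
or the subgroup preserving each of two complementary Lagrangians. In the second
case $F$ is assumed either to preserve both Lagrangians ($G=\GL_n$) or to exchange
them ($G=\RU_n$). Fix a nontrivial additive character $\psi$ of $\Ff$, and let
$\omega_\psi$ be the restriction to $G^F$ of the Weil representation of $\Sp(V^F)$.
For virtual characters $\pi,\pi'$ of $G^F$, put
\[
m(\pi,\pi'):=\langle \pi\otimes\omega_\psi^\vee,\pi'\rangle_{G^F}.
\]

An $F$-stable maximal torus $S$ of $G$ splits $V$ into $2n$ weight lines. The
minimal nonzero sums of these lines that are nondegenerate and $F$-stable give an
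orthogonal decomposition $V=\bigoplus_b V_b$. Accordingly $S$ is the product of the
subtori $b=S\cap\Sp(V_b)$, which we call its \emph{blocks}. If $\dim V_b=2d$, then
\begin{equation}\label{block}
b^F\cong\{a\in\bar\Ff^\times \mid a^{q^d-\epsilon_b}=1\}
\quad\text{for a sign }\epsilon_b=\pm1,
\end{equation}
and $a$ acts on $V_b$ with eigenvalues $a^{\pm q^i}$, $0\le i<d$. The multiset of
pairs $(d,\epsilon_b)$ determines $S$ up to $G^F$-conjugacy; this is the usual
classification by partitions or pairs of partitions. The cyclic group $b^F$ has
even order, so it has a unique character $\vartheta_b$ of order two.

A \emph{factor} of $S$ is a product $Z$ of some of its blocks, possibly none. Let
$l(Z)$ be the number of blocks $b\subset Z$ with $\epsilon_b=-1$, and put
$\vartheta_Z:=\bigotimes_{b\subset Z}\vartheta_b$ and $G_Z:=C_G(Z)$. For another
$F$-stable maximal torus $T$, let $\Emb(Z,T)$ be the set of maps $Z\to T$ of the
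form $z\mapsto y^{-1}zy$ with $y\in G^F$. We write $\rk$ for the $\Ff$-rank,
$W_G(T)=N_G(T)/T$, and $e_{T,S}:=(-1)^{\rk T+\rk S}$.

\begin{thm}[Liu-Ma-Shi]\label{MF}
Let $T,S$ be $F$-stable maximal tori of $G$, and let $\chi\in\Irr(T^F)$ and
$\eta\in\Irr(S^F)$. Then
\begin{equation}\label{count}
m(R^G_{T,\chi},R^G_{S,\eta})=e_{T,S}\sum_Z(-1)^{l(Z)}\,
\#\{\phi\in\Emb(Z,T)\mid (\chi\circ\phi)\,\vartheta_Z=\eta\text{ on }Z^F\},
\end{equation}
where $Z$ runs over the factors of $S$. Equivalently,
\begin{equation}\label{weyl}
m(R^G_{T,\chi},R^G_{S,\eta})=
\sum_Z\frac{(-1)^{\rk T+\rk S+l(Z)}}{|W_{G_Z}(T_Z)^F|\,|W_G(S)^F|}
\sum_{w\in W_G(T_Z)^F,\ v\in W_G(S)^F}
\langle{}^w\chi_Z\,\vartheta_Z,{}^v\eta\rangle_{Z^F},
\end{equation}
where $Z$ runs over those factors for which $(T,\chi)$ has a $G^F$-conjugate
$(T_Z,\chi_Z)$ with $T_Z\subset G_Z$.
\end{thm}

Formula \eqref{weyl} is the one stated in \cite{LMS}. Section \ref{ss-weyl} matches
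the notations.

\subsection{Remarks on the proof}
Since $\vartheta_b\ne1$, formula \eqref{count} predicts that
$m(R^G_{T,1},R^G_{S,1})=e_{T,S}$. We prove this special case first. Shintani
descent turns it into a trace of Hecke operators on the equivariant maps from
pairs of Borel subgroups to a Weil representation. The Weil representation has just
one line fixed by a split maximal torus, and every root subgroup moves that line.
So the Hecke module is one-dimensional, and it is the sign module.

For general $\chi$ and $\eta$, the character formula expresses the multiplicity
through certain sums of Green functions against the Weil character. We never
evaluate these sums. After one product is expanded, they recombine into the
special case for smaller groups.

Several ingredients have earlier sources. The relation between points of
Deligne-Lusztig varieties and Hecke traces is due to Asai, Digne-Michel and
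Lusztig; see \cite{DM}. Shintani descent was applied to branching laws of finite
unitary groups in \cite{GGP2}, and Hecke bimodules built from Weil representations
are studied in \cite{MQZ, MQYZ}. The compatibility of the Weil character with
Shintani descent is a theorem of Henniart and Wang \cite{HW}; we include a short
direct proof of the version we need. The expansion in Lemma \ref{expand} follows
the pattern of \cite[Theorem 6.8]{DL} and \cite{L}. What is new here, as far as we
know, is the reduction of the whole formula to the one-dimensional module. No
result of \cite{LMS} or \cite{R} is used.

\subsection{Organization of the paper}
Section \ref{sec-P} lists the results we quote and treats Shintani descent.
Section \ref{sec-U} settles the case $\chi=1$, $\eta=1$, and Section \ref{sec-M}
deduces Theorem \ref{MF}.

\section{Preliminaries}\label{sec-P}

\subsection{Deligne-Lusztig characters}
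We use three facts from \cite{DL}, with an identification
$\overline{\mathbb Q}_\ell\cong\BC$ fixed. We write ${}^xT=xTx^{-1}$. The
centralizer $C(s)$ of a semisimple element of our group $G$ is connected. Green
functions $Q$ are integer valued and multiplicative on direct products.

\begin{itemize}
\item[(D1)] \cite[Theorem 4.2]{DL} If $su$ is the Jordan decomposition of an
element of $G^F$, then
\[
R^G_{T,\chi}(su)=\frac1{|C(s)^F|}\sum_{x\in G^F,\ s\in{}^xT}
\chi(x^{-1}sx)\,Q^{C(s)}_{{}^xT}(u).
\]
\item[(D2)] \cite[Theorem 6.9]{DL} For $F$-stable maximal tori $T_1,T_2$ of a
connected reductive group $C$ over $\Ff$,
\[
\frac1{|C^F|}\sum_{u\in C^F\text{ unipotent}}Q^C_{T_1}(u)Q^C_{T_2}(u)
=\frac{\#\{c\in C^F\mid{}^cT_1=T_2\}}{|T_1^F|\,|T_2^F|}.
\]
\item[(D3)] \cite[\S1, \S3]{DL} Let $\CB$ be the variety of Borel subgroups of $G$.
For $w$ in the Weyl group, let $X_w$ be the variety of $B\in\CB$ such that
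$(B,FB)$ has relative position $w$. If $T$ has type $w$, then $R^G_{T,1}$ is the
integer valued character of $\sum_i(-1)^iH^i_c(X_w)$, and
$(-1)^{\ell(w)}=(-1)^{\rk G+\rk T}$ (for the sign see \cite[\S7.5]{C}). The
variety $X_w$ is $F^2$-stable. For $g\in G^F$ and even $\nu>0$, the alternating
trace of $gF^\nu$ on $H^*_c(X_w)$ is $|X_w^{gF^\nu}|$.
\end{itemize}

\subsection{Weil representations}
Let $\sgn$ be the quadratic character of $\Ff^\times$, extended by $\sgn(0)=0$. For
a symplectic space $E$ over $\Ff$, let $\omega_E$ denote both the Weil
representation of $\Sp(E)$ attached to $\psi$ and its character. It depends only on
$E$ up to isometry. We use three of its properties; see \cite[\S2]{G} for the first
two, and \cite[Theorem 1A and Remark 1.3]{T} for the third.

\begin{itemize}
\item[(W1)] For an orthogonal sum,
$\omega_{E_1\oplus E_2}(g_1,g_2)=\omega_{E_1}(g_1)\,\omega_{E_2}(g_2)$.
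\item[(W2)] Given a Lagrangian $L\subset E$, one can realize $\omega_E$ on the
functions $f\colon E\to\BC$ with $f(x+l)=\psi(\frac12\langle x,l\rangle)f(x)$ for
$l\in L$. An element $g$ with $gL=L$ acts by
$(gf)(x)=\sgn(\det g|_L)\,f(g^{-1}x)$.
\item[(W3)] If $g-1$ is invertible, then
$\omega_E(g)=\sgn\big((-1)^{\dim E/2}\det(1-g)\big)$.
\end{itemize}

Taking the trace in (W2) gives
\begin{equation}\label{siegel}
\omega_E(g)=\sgn(\det g|_L)\sum_{x\in(E/L)^g}\psi(\tfrac12\langle gx,x\rangle)
\qquad\text{if }gL=L,
\end{equation}
where each summand may be computed with any representative $x\in E$.

Property (W3) also gives the values on a block (cf.\ \cite[Corollary 4.8.1]{G}):
\begin{equation}\label{torus}
\omega_{V_b^F}(a)=\epsilon_b\,\vartheta_b(a)\qquad\text{for }a\in b^F,\ a\ne1.
\end{equation}
Indeed, in the notation of \eqref{block}, write $a=r^2$ with $r\in\bar\Ff$. Then
$(-1)^d\det(1-a)$ is the norm from $\Ff_d$ to $\Ff$ of $(r-r^{-1})^2$, so its
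quadratic character is $(r-r^{-1})^{q^d-1}$. This equals $\epsilon_b\vartheta_b(a)$
because $r^{q^d}=\vartheta_b(a)\,r^{\epsilon_b}$.

\subsection{Shintani descent}
A \emph{Frobenius map of degree $\nu$} is an additive bijection $\tau$ of $V$ with
$\tau(cx)=c^{q^\nu}\tau x$ and
$\langle\tau x,\tau y\rangle=\langle x,y\rangle^{q^\nu}$. By Lang's theorem, every
$\tau$-stable subspace $U$ has $U^\tau$ as an $\Ff_\nu$-form, and
$(V/U)^\tau=V^\tau/U^\tau$. We regard $V^\tau$ as a symplectic space over $\Ff$,
with form $\Tr\langle\ ,\ \rangle$, where $\Tr=\Tr_{\Ff_\nu/\Ff}$. Any Frobenius
map commuting with $\tau$ acts on this space as an element of $\Sp(V^\tau)$.

\begin{lem}[cf.\ \cite{HW}]\label{recip}
If $\sigma$ and $\tau$ are commuting Frobenius maps of degrees $1$ and $\nu$, then
\[
\omega_{V^\tau}(\sigma)=\sgn(-1)^{n(\nu-1)}\,\omega_{V^\sigma}(\tau^{-1}).
\]
\end{lem}

\begin{proof}
The element $\gamma=\sigma^\nu\tau^{-1}\in\Sp(V)$ commutes with $\sigma$ and $\tau$.
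It acts as $\tau^{-1}$ on $V^\sigma$ and as $\sigma^\nu$ on $V^\tau$. For a subspace
$U$ stable under $\sigma$ and $\tau$, we have
\begin{equation}\label{charpoly}
{\det}_\Ff(t-\sigma\mid U^\tau)=\det(t^\nu-\gamma\mid U).
\end{equation}
This is because $\sigma\otimes1$ cyclically permutes the $\nu$ summands of
$U^\tau\otimes_\Ff\bar\Ff$ indexed by the $\Ff$-embeddings $\Ff_\nu\to\bar\Ff$, and
its $\nu$-th power acts on the summand $U$ as $\gamma$.

The generalized $1$-eigenspace of $\gamma$ is nondegenerate and stable under
$\sigma$ and $\tau$. By (W1) we may therefore assume that $\gamma-1$ is invertible
or nilpotent. If it is invertible, the lemma follows from (W3) and
\eqref{charpoly} at $t=1$.

If it is nilpotent, then $\gamma$ preserves a Lagrangian of $V^\sigma$. Its span
$L\subset V$ is stable under $\sigma$ and $\gamma$, hence under $\tau$. We apply
\eqref{siegel} to both sides. We have $\det(\gamma|_L)=1$, and \eqref{charpoly} at
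$t=0$ gives $\det_\Ff(\sigma|_{L^\tau})=(-1)^{n(\nu-1)}$. Both sums run over the
classes in $V/L$ fixed by $\sigma$ and $\tau$. Represent such a class by
$x\in V^\sigma$ and by $y=x+l\in V^\tau$, and put $c=\langle l,x\rangle$. Then
$\tau x-x=l-\tau l$ and $\sigma y-y=\sigma l-l$. As $L$ is isotropic,
\[
\langle\tau^{-1}x,x\rangle=\langle x,\tau x\rangle
=\langle\tau l-l,x\rangle=c^{q^\nu}-c,
\qquad
\langle\sigma y,y\rangle=\langle\sigma l-l,x\rangle=c^q-c.
\]
Since $\Tr(c^q-c)=c^{q^\nu}-c$, the two sums agree term by term.
\end{proof}

The cosets $GF$ and $GF^\nu$ consist of Frobenius maps of degrees $1$ and $\nu$.
Let $f$ be a function on the commuting pairs $(\sigma,\tau)\in GF\times GF^\nu$
that is invariant under conjugation by $G$. Then
\begin{equation}\label{shintani}
\frac1{|G^F|}\sum_{g\in G^F}f(F,gF^\nu)
=\frac1{|G^{F^\nu}|}\sum_{h\in G^{F^\nu}}f(hF,F^\nu).
\end{equation}
Indeed, $G$ is transitive on each of $GF$ and $GF^\nu$ by Lang's theorem. So both
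sides equal the sum of $f(\sigma,\tau)/|\mathrm{Stab}_G(\sigma,\tau)|$ over the
$G$-orbits of commuting pairs.

\section{The unipotent case}\label{sec-U}

\subsection{A one-dimensional Hecke module}
Fix an even $\nu>0$ and put $k=\Ff_\nu$, so that $G$ is split over $k$. Let $\Omega$
be the space of the Weil representation of $V^{F^\nu}$, viewed as a symplectic
space over $\Ff$. Both $G(k)=G^{F^\nu}$ and $F$ act on $\Omega$, and $F^\nu$ acts
trivially.

\begin{lem}\label{line}
Let $D$ be a $k$-split maximal torus of $G$. Then $\dim\Omega^{D(k)}=1$, and
$\Omega^{D(k)U_\alpha(k)}=0$ for every root subgroup $U_\alpha$ of $(G,D)$.
\end{lem}

\begin{proof}
Choose a symplectic $k$-basis $e_1,\dots,e_n,e'_1,\dots,e'_n$ of weight vectors,
so that $t\in D(k)=(k^\times)^n$ multiplies $e_i$ by $t_i$. Every root subgroup of
$G$ is a root subgroup of $\Sp(V)$. Given $\alpha$, we may thus choose the basis so
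that, for some $i\le j$, the group $U_\alpha(k)$ consists of the maps
\[
u_c\colon x\mapsto x+c\langle x,e_i\rangle e_j+c\langle x,e_j\rangle e_i,
\qquad c\in k.
\]
Use (W2) with $L=\bigoplus ke_i$, and restrict functions to $\bigoplus ke'_i=k^n$.
This identifies $\Omega$ with the functions on $k^n$, and
\[
(tf)(x)=\sgn_k(t_1\cdots t_n)\,f(t_1x_1,\dots,t_nx_n),\qquad
(u_cf)(x)=\psi(-\Tr(cx_ix_j))\,f(x),
\]
where $\sgn_k=\sgn\circ N_{k/\Ff}$. As $\sgn_k$ is nontrivial on $k^\times$, the
$D(k)$-fixed functions are the multiples of $\sgn_k(x_1\cdots x_n)$. This function
is nonzero at $(1,\dots,1)$, so some $u_c$ moves it.
\end{proof}

For $w$ in the Weyl group, define the Hecke operator $H_w$ on functions on $\CB(k)$
by $(H_wf)(B)=\sum f(B')$, the sum being over $B'\in\CB(k)$ with $(B,B')$ in
relative position $w$. These operators commute with $G(k)$, so they act on
\[
M:=\big(\BC[\CB(k)]\otimes\BC[\CB(k)]\otimes\Omega\big)^{G(k)}.
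\]
We view $M$ as the space of $G(k)$-equivariant maps
$f\colon\CB(k)\times\CB(k)\to\Omega$.

\begin{lem}\label{sign}
The space $M$ is one-dimensional, and $H_w\otimes H_{w'}$ acts on it by
$(-1)^{\ell(w)+\ell(w')}$.
\end{lem}

\begin{proof}
Let $f\in M$. The vector $f(B,B')$ is fixed by $(B\cap B')(k)$. The group
$B\cap B'$ contains a $k$-split maximal torus $D$, and it contains a root subgroup
unless $B$ and $B'$ are opposite. By Lemma \ref{line}, $f$ is supported on opposite
pairs. These form one $G(k)$-orbit with stabilizer $D(k)$, so
$M\cong\Omega^{D(k)}$ is a line.

Let $r$ be a simple reflection, and let $P\supset B$ be the parabolic subgroup of
type $\{r\}$. The value of $f+(H_r\otimes1)f$ at $(B,B')$ is
$\sum_{B''\subset P}f(B'',B')$, which is fixed by $(P\cap B')(k)$. Now $P$ contains
two opposite root subgroups for $D$, and $B'$ contains one of them. The value is
therefore zero by Lemma \ref{line}. Thus $H_r\otimes1=-1$ on $M$, and likewise
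$1\otimes H_r=-1$. Finally $H_w=H_{r_1}\cdots H_{r_p}$ for a reduced expression
$w=r_1\cdots r_p$.
\end{proof}

\subsection{Counting points}

\begin{prop}\label{unip}
For all $F$-stable maximal tori $T,S$ of $G$, we have
$m(R^G_{T,1},R^G_{S,1})=e_{T,S}$.
\end{prop}

\begin{proof}
For Weyl group elements $w,w'$ and even $\nu\ge0$, put
\[
N_\nu(w,w'):=\frac1{|G^F|}\sum_{g\in G^F}\omega_\psi(g^{-1})
\sum_i(-1)^i\tr\big(gF^\nu,H^i_c(X_w\times X_{w'})\big).
\]
If $T,S$ have types $w,w'$, then $N_0(w,w')=m(R^G_{T,1},R^G_{S,1})$ and
$e_{T,S}=(-1)^{\ell(w)+\ell(w')}$ by (D3).

Let $\nu>0$. For a commuting pair $(\sigma,\tau)\in GF\times GF^\nu$, let
$n_w(\sigma,\tau)$ be the number of $\tau$-fixed $B\in\CB$ such that $(B,\sigma B)$
has relative position $w$. Directly from the definitions,
\[
n_w(F,gF^\nu)=|X_w^{gF^\nu}|,\qquad
n_w(hF,F^\nu)=\tr\big(H_w\circ hF,\ \BC[\CB(k)]\big).
\]
Apply \eqref{shintani} to
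$f(\sigma,\tau)=\omega_{V^\sigma}(\tau^{-1})\,n_w(\sigma,\tau)\,n_{w'}(\sigma,\tau)$.
The left side is $N_\nu(w,w')$ by (D3). On the right side we use
Lemma \ref{recip}. With $\varepsilon=\sgn(-1)^n$, we obtain
\begin{align*}
N_\nu(w,w')&=\frac{\varepsilon}{|G(k)|}\sum_{h\in G(k)}
\tr\big((H_w\otimes H_{w'}\otimes1)\circ hF,\
\BC[\CB(k)]\otimes\BC[\CB(k)]\otimes\Omega\big)\\
&=\varepsilon\,\tr\big((H_w\otimes H_{w'})\circ F,\ M\big),
\end{align*}
because averaging over $h$ is the projection onto $M$. The operator $F$ has finite
order on the line $M$. So Lemma \ref{sign} gives
\[
N_\nu(w,w')=c_\nu\,(-1)^{\ell(w)+\ell(w')}
\]
for a root of unity $c_\nu$ independent of $w$ and $w'$. Now $X_1=\CB^F$ is a finite
set on which $F$ acts trivially. Hence $c_\nu=N_\nu(1,1)$ is the dimension of
$(\BC[X_1\times X_1]\otimes\omega_\psi^\vee)^{G^F}$, which forces $c_\nu=1$.

It remains to pass to $\nu=0$. On cohomology, $F^2$ is invertible and commutes with
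$G^F$. Hence $N_{2j}(w,w')=\sum_\lambda a_\lambda\lambda^j$ for all $j\ge0$, a
finite sum with all $\lambda\ne0$. Such a sequence is constant for $j\ge0$ if it is
constant for $j\ge1$, by the Vandermonde determinant. Thus
$N_0(w,w')=(-1)^{\ell(w)+\ell(w')}$.
\end{proof}

\section{Multiplicity formula for arbitrary characters}\label{sec-M}

\subsection{An expansion}
For $F$-stable maximal tori $T,S$ of $G$, put
\[
A_G(T,S):=\frac1{|G^F|}\sum_{u\in G^F\text{ unipotent}}
Q^G_T(u)\,Q^G_S(u)\,\overline{\omega_\psi(u)}.
\]
We allow $n=0$, in which case $G$ is trivial and $A_G=1$.

Let $Z$ be a factor of $S$. Then $G_Z=Z\times K_Z$, where $K_Z$ is the group of the
same kind as $G$ on the fixed space $V^Z$. If $\phi\in\Emb(Z,T)$ is given by
$y\in G^F$, then $S$ and ${}^yT$ both contain $Z$, so
\[
S=Z\times S_\phi,\qquad {}^yT=Z\times T_\phi
\]
for maximal tori $S_\phi,T_\phi$ of $K_Z$. The elements giving $\phi$ form the coset
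$G_Z^F\,y$. Hence $A_\phi:=A_{K_Z}(T_\phi,S_\phi)$ depends only on $\phi$. For a
block $b\subset Z$, put $\delta_b(\phi)=1$ if $(\chi\circ\phi)\vartheta_b=\eta$ on
$b^F$, and $\delta_b(\phi)=0$ otherwise.

\begin{lem}\label{expand}
With $Z$ running over the factors of $S$,
\begin{equation}\label{eq-expand}
m(R^G_{T,\chi},R^G_{S,\eta})=\sum_Z\sum_{\phi\in\Emb(Z,T)}A_\phi
\prod_{b\subset Z}\epsilon_b\Big(\delta_b(\phi)-\frac1{|b^F|}\Big).
\end{equation}
\end{lem}

\begin{proof}
Insert (D1) for both characters, and conjugate the semisimple part into $S$. The
multiplicity becomes $\sum_{s\in S^F}I(s)$, where
\[
I(s)=\frac{\overline{\eta(s)}}{|C(s)^F|^2}\sum_{x\in G^F,\ s\in{}^xT}\chi(x^{-1}sx)
\sum_{u\in C(s)^F\text{ unipotent}}
Q^{C(s)}_{{}^xT}(u)\,Q^{C(s)}_S(u)\,\overline{\omega_\psi(su)}.
\]
Fix $s$, and let $Z$ be the product of the blocks in which $s$ has a nontrivial
component. Then $V^s=V^Z$ and $C(s)=C\times K_Z$, where $C$ acts on $(V^Z)^\perp$,
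contains $s$, and has $Z$ as a maximal torus. Write $u=u'u''$,
${}^xT=T'\times T''$ and $S=Z\times S''$ accordingly.

On $(V^Z)^\perp$ the elements $su'$ and $s$ have the same eigenvalues, none equal to
$1$. So (W1), (W3) and \eqref{torus} give
\[
\omega_\psi(su)=(-1)^{l(Z)}\vartheta_Z(s)\,\omega_{(V^Z)^F}(u'').
\]
In particular the Weil character does not involve $u'$, and (D2) evaluates the sum
over $u'$:
\[
I(s)=\frac{(-1)^{l(Z)}\vartheta_Z(s)\overline{\eta(s)}}{|C(s)^F|\,|Z^F|^2}
\sum_{x\in G^F,\ s\in{}^xT}\ \sum_{c\in C^F,\ {}^cT'=Z}
\chi(x^{-1}sx)\,A_{K_Z}(T'',S'').
\]
Put $y=cx$, so that ${}^yT=Z\times T''$ and $y^{-1}sy=x^{-1}sx$. Each $y\in G^F$
with $Z\subset{}^yT$ comes from exactly $|C^F|$ pairs $(x,c)$. Each
$\phi\in\Emb(Z,T)$ comes from exactly $|Z^F|\,|K_Z^F|$ elements $y$. Therefore
\[
I(s)=\frac{(-1)^{l(Z)}}{|Z^F|}\sum_{\phi\in\Emb(Z,T)}
A_\phi\,\chi(\phi(s))\,\vartheta_Z(s)\,\overline{\eta(s)}.
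\]
The elements $s$ that give the same $Z$ form the set
$\prod_{b\subset Z}(b^F\setminus\{1\})$. Summing over it one block at a time yields
\eqref{eq-expand}.
\end{proof}

\subsection{Proof of \eqref{count}}
Multiply out the product in \eqref{eq-expand}. A term corresponds to a
decomposition $Z=Z_1\times Z_2$ into factors, where $\delta_b(\phi)$ is chosen for
$b\subset Z_1$ and $-1/|b^F|$ is chosen for $b\subset Z_2$. Collecting terms
according to $Z_1$ and $\phi_1=\phi|_{Z_1}$, we get
\begin{equation}\label{regroup}
m(R^G_{T,\chi},R^G_{S,\eta})=\sum_{Z_1}\sum_{\phi_1\in\Emb(Z_1,T)}
(-1)^{l(Z_1)}\prod_{b\subset Z_1}\delta_b(\phi_1)\cdot
\Bigg[\sum_{Z_2,\,\phi}A_\phi\prod_{b\subset Z_2}\frac{-\epsilon_b}{|b^F|}\Bigg].
\end{equation}
In the bracket, $Z_2$ runs over the factors of $S_{\phi_1}$, and $\phi$ runs over
the extensions of $\phi_1$ in $\Emb(Z_1\times Z_2,T)$.

To compute the bracket, conjugate $T$ so that $T=Z_1\times T_{\phi_1}$ and $\phi_1$
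is the inclusion. An extension $\phi$ is then given by an element of
$G_{Z_1}^F=Z_1^F\times K_{Z_1}^F$. So the extensions are exactly the maps
$\mathrm{id}\times\phi_2$ with $\phi_2\in\Emb(Z_2,T_{\phi_1})$, this set being formed
in the group $K_{Z_1}$. Moreover $A_\phi=A_{\phi_2}$.

For trivial characters every $\delta_b$ vanishes, since $\vartheta_b\ne1$. The
bracket is thus the right side of \eqref{eq-expand} for the group $K_{Z_1}$, the
tori $T_{\phi_1},S_{\phi_1}$ and the trivial characters. By Lemma \ref{expand} and
Proposition \ref{unip}, it equals
\[
m\big(R^{K_{Z_1}}_{T_{\phi_1},1},R^{K_{Z_1}}_{S_{\phi_1},1}\big)
=e_{T_{\phi_1},S_{\phi_1}}=e_{T,S}.
\]
Substituting this in \eqref{regroup} proves \eqref{count}. \qed

\subsection{The Weyl group form}\label{ss-weyl}
Put $\Sigma_Z(\chi):=\sum_{\phi\in\Emb(Z,T)}\chi\circ\phi$, and define
$\Sigma_Z(\eta)$ in the same way from $\Emb(Z,S)$. Then \eqref{count} reads
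\begin{equation}\label{inner}
m(R^G_{T,\chi},R^G_{S,\eta})
=e_{T,S}\sum_Z(-1)^{l(Z)}\langle\Sigma_Z(\chi)\,\vartheta_Z,\eta\rangle_{Z^F}.
\end{equation}
The set $\Emb(Z,T)$ is nonempty exactly when a conjugate $T_Z\subset G_Z$ exists.
Conjugating $(T,\chi)$ does not change $\Sigma_Z(\chi)$, so suppose that
$T=T_Z=Z\times T_0$.

We claim that $W_G(T)^F$ is transitive on $\Emb(Z,T)$. Let $y$ give $\phi$, so that
${}^yT=Z\times T_\phi$. Removing the blocks of $Z$ shows that $T_0$ and $T_\phi$ have
the same multiset of pairs $(d,\epsilon_b)$. They are therefore conjugate under
$K_Z^F$, and $\phi$ is also given by an element of $N_G(T)^F$, as claimed. The
stabilizer of the inclusion is $W_{G_Z}(T)^F$. The same applies to $S$, so on $Z^F$
we have
\[
\Sigma_Z(\chi)=\frac1{|W_{G_Z}(T_Z)^F|}\sum_{w\in W_G(T_Z)^F}{}^w\chi_Z,
\qquad
\frac{\Sigma_Z(\eta)}{|\Emb(Z,S)|}=\frac1{|W_G(S)^F|}\sum_{v\in W_G(S)^F}{}^v\eta.
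\]
The left side of \eqref{inner} is unchanged when $\eta$ is replaced by ${}^v\eta$.
Averaging over $v\in W_G(S)^F$ gives
\begin{equation}\label{orbit}
m(R^G_{T,\chi},R^G_{S,\eta})=e_{T,S}\sum_Z\frac{(-1)^{l(Z)}}{|\Emb(Z,S)|}
\langle\Sigma_Z(\chi)\,\vartheta_Z,\Sigma_Z(\eta)\rangle_{Z^F}.
\end{equation}
By the two identities above, this is \eqref{weyl}. The proof of Theorem \ref{MF} is
complete. \qed

\medskip

In the notation of \cite{LMS}, the factors of $S$ are the tori $Z_\jmath$ with
$\jmath\in J(S)^F$, and those with $\Emb(Z,T)\ne\varnothing$ are indexed by
$J(S,T)$. Our $G_Z$, $\Sigma_Z(\chi)$, $\Sigma_Z(\eta)$ and $\Emb(Z,S)$ are written
there as $G_\jmath$, $\chi_{\upsilon(\jmath)}$, $\eta_{\varsigma(\jmath)}$ and
$\overline N(\phi(\jmath),S)^F$. Thus \eqref{orbit} and \eqref{weyl} are the two
expressions in \cite[Theorem 4.3]{LMS}.

\end{document}
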